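\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\BE}{\mathbb E}
\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}
\newcommand{\BH}{\mathbb H}
\newcommand{\BI}{\mathbb I}
\newcommand{\BK}{\mathbb K}
\newcommand{\BL}{\mathbb L}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BS}{\mathbb S}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\ov}{\overline}
\newcommand{\brk}{{\breve k}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\der}{{\rm der}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}[section]
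\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Geometric and algebraic Weil-Heisenberg representations]
{A short comparison of geometric and algebraic Weil-Heisenberg representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Nie proved that the geometric Weil-Heisenberg representation occurring in higher Deligne-Lusztig theory is Yu's representation twisted by the sign character of Fintzen-Kaletha-Spice, provided the residue field has odd characteristic and is not too small. We give a short proof which covers every residue field of odd characteristic. The only cohomology we need to compute is that of an Artin-Schreier sheaf on an affine space attached to a linear function. No case analysis is needed for small fields.
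\end{abstract}

\maketitle

\section{Introduction}
Supercuspidal representations of $p$-adic groups can be approached algebraically, through the construction of Yu \cite{Yu}, or geometrically, through the higher Deligne-Lusztig varieties proposed by Lusztig \cite{Lu}. Nie \cite{Nie} showed that for elliptic tori the two constructions have the same shape, with a cohomologically defined representation in the place of Yu's Weil-Heisenberg representation. These two representations were then compared by Liu and Nie \cite{LN}. This note gives a simpler proof of their comparison theorem.

\subsection{Main result}
Let $k$ be a non-archimedean local field with residue field $\BF_q$ of characteristic $p$, and let $G$ be a connected reductive $k$-group with center $Z_G$. Fix an unramified generic datum $\Lambda=(G^i,\phi_i,r_i)_{0\le i\le d}$ as in \cite{LN} and a point $\bx$ in the building of $G^0$ over $k$. They determine a compact open subgroup $\BK^F\subseteq G(k)$ and the following representations of $Z_G(k)\BK^F$:
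\begin{itemize}
\item Yu's Weil-Heisenberg representation $\kappa(\Lambda)$;
\item the quadratic character $\epsilon_\Lambda$ of Fintzen, Kaletha and Spice \cite{FKS};
\item a virtual representation $\kappa_\Lambda$, cut out of the cohomology of a variety $Y_\Lambda$.
\end{itemize}
They also determine a parity $d_\Lambda$, which counts Frobenius orbits on a certain set of roots. The definitions are recalled in \S\ref{sec:alg} and \S\ref{sec:geo}.

\begin{theorem}\label{main}
If $p\neq2$, then
\[(-1)^{d_\Lambda}\kappa_\Lambda\cong\kappa(\Lambda)\otimes\epsilon_\Lambda\]
as representations of $Z_G(k)\BK^F$.
\end{theorem}

In \cite[Theorem 1.1]{LN} this is proved up to a character $\psi$, and $\psi$ is shown to be trivial when $q\ge c_\Lambda$, for a constant $2\le c_\Lambda\le4$. Theorem \ref{main} says that $\psi$ is always trivial. So it contains that result, and it also covers the remaining case $q=3$.

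\begin{remark}\label{compare}
The proof in \cite{LN} has three main inputs. The first is an extension of the concentration theorem \cite[Theorem 6.2]{Nie}, which is proved by an analysis of Frobenius orbits of roots using methods of Boyarchenko and Weinstein \cite{BW}. The others are character formulas from \cite{AS,DS} and a generation statement for finite reductive groups, checked on Dynkin diagrams. We use none of the three.

For large $q$, Chan and Oi \cite{CO} compare higher Deligne-Lusztig induction with Yu's construction by means of Green functions, and Ivanov and Nie \cite{IN} treat tamely ramified tori. The closest later work is that of Takaya \cite{Ta}. For a single twisted Levi subgroup, he realizes the twisted Weil-Heisenberg representation on a variety closely related to $Y_\Lambda$, with no condition on $p$ or $q$. He builds this representation from pieces of general linear and unitary type, computes the cohomology of the relevant Artin-Schreier sheaves, and reduces the exceptional small cases to work of Imai and Tsushima \cite{IT}. Thus his work already shows that no bound on $q$ is needed in that setting. Our argument has no exceptional cases, but unlike his it says nothing about $p=2$.
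\end{remark}

\subsection{Application}
The bound on $q$ enters the applications in \cite{LN} only through the comparison theorem, so it can be dropped from them. In \S\ref{sec:app} we record this for the irreducible decomposition of elliptic higher Deligne-Lusztig representations.

\subsection{Strategy}
We first replace $Y_\Lambda$ by the Lang preimage $Y_W$ of a Lagrangian subspace $W$ in a standard Heisenberg group. The proof then rests on two observations.

The first is that the quotient of $Y_W\times Y_W$ by the finite Heisenberg group is given by an Artin-Schreier equation which is linear in one of the variables. The relevant part of its cohomology is therefore a single line. The K\"unneth formula and Artin's vanishing theorem then give the concentration, the degree and the irreducibility of the cohomology of $Y_W$ at the same time. Such quotients go back to \cite[\S6]{DL}, and Nie \cite{Nie} uses this method to compute the norm of the alternating sum. What we add is to keep track of the grading. For a general concentration theorem for quadratic sheaves, see \cite{Tk}.

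It follows that this cohomology is the Weil representation twisted by a character $\eta$. On semisimple elements we find $\eta$ from the fixed point formula, as Liu and Nie do. The second observation handles a unipotent element $u$. The element $-1$ of the symplectic group acts on $Y_W$, although it need not come from $G(k)$. On both sides the trace of $-u$ is independent of $u$, and hence $\eta(u)=1$. Normalizing Weil representations by means of $-1$ is a classical device in finite group theory, see \cite{Is,La}.

\section{Preliminaries}

\subsection{Notation}
From now on $p\ne2$. Let $\brk$ be the completed maximal unramified extension of $k$, with Frobenius $F$. We identify $G$ with $G(\brk)$. The Moy-Prasad subgroups at $\bx$ of $G$ and of a root subgroup $U_\alpha$ are written $G_t$ and $U_{\alpha,t}$, and similarly for other reductive groups and for Lie algebras. Through the positive loop functor, the subquotients considered below are perfect algebraic groups over $\ov\BF_q$. Perfection does not change \'etale cohomology, and we omit it from the notation.

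Representations and cohomology have coefficients in $\ov\BQ_\ell$ with $\ell\neq p$. We write $H_c^*=\sum_i(-1)^iH_c^i$, and $[\chi]$ denotes a $\chi$-isotypic part. Let $s$ and $u$ be commuting automorphisms of a quasi-projective $\ov\BF_q$-variety $Y$, where $s$ has order prime to $p$ and $u$ has $p$-power order. The fixed point formula \cite[Theorem 3.2]{DL} states that
\begin{equation}\label{fixed}
\tr(su;H_c^*(Y))=\tr(u;H_c^*(Y^s)).
\end{equation}

\subsection{The Weil representation}\label{subsec:weil}
Fix a nontrivial character $\tau_0$ of $\BF_p$ and put $\tau=\tau_0\circ\Tr_{\BF_q/\BF_p}$. For $a\in\BF_q^\times$ put $\sgn(a)=a^{(q-1)/2}$. Here and below we identify $\pm1\in\ov\BF_q$ with $\pm1\in\ov\BQ_\ell$.

Let $(V,\<\,,\>)$ be a symplectic $\ov\BF_q$-space of dimension $2n$, defined over $\BF_q$ with Frobenius $F$. Its Heisenberg group is $\He(V)=V\times\BG_a$ with multiplication
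\[(v,t)(v',t')=(v+v',\,t+t'+\tfrac12\<v,v'\>).\]
The group $\He(V)^F$ has a unique irreducible representation with central character $\tau$. This is the Heisenberg representation, of dimension $q^n$. It extends to the Weil representation $\omega$ of $\Sp(V)^F\ltimes\He(V)^F$. As in Yu's construction, we use the extension which G\'erardin \cite[Theorem 2.4]{Ge} attaches to $\tau_0$ and the $\BF_p$-space $(V^F,\Tr_{\BF_q/\BF_p}\<\,,\>)$. We need three classical facts.
\begin{itemize}
\item[(W1)] The Weil representation of an orthogonal sum restricts to the tensor product of the Weil representations of the summands \cite[Corollary 2.5]{Ge}.
\item[(W2)] We have $\tr(g;\omega)\ne0$ for all $g\in\Sp(V)^F$, see \cite{Ho} or \cite[Theorem 1A]{Th}.
\item[(W3)] If $g\in\Sp(V)^F$ and $g-1$ is invertible, then
\[\tr(g;\omega)=\sgn\big((-1)^n\det(g-1)\big),\]
see \cite{GH} or \cite[Theorem 1A]{Th}.
\end{itemize}
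Formula (W3) over $\BF_q$ follows from the formula over $\BF_p$ by taking norms. For $\Sp_2(\BF_3)$, where G\'erardin chooses one of three extensions, it follows from (W1) and the higher-dimensional case.

\section{The algebraic representation $\kappa(\Lambda)$}\label{sec:alg}
The datum $\Lambda$ consists of $\brk$-split twisted Levi subgroups $G^0\subsetneq\dots\subsetneq G^d=G$, depths $0<r_0<\dots<r_{d-1}\le r_d$ (or $r_0\ge0$ if $d=0$), and characters $\phi_i$ of $(G^i)^F$ of depth at most $r_i$. For $i<d$ the character $\phi_i$ is $G^{i+1}$-generic of depth $r_i$, as in \cite[\S9]{Yu}. Put $r_{-1}=0$, $L=G^0$ and $\theta=\prod_i\phi_i|_{L^F}$.

Let $\BL$ be the parahoric subgroup of $L$ at $\bx$ and $\BL_0$ its reductive quotient. Let $\CS$ be the set of $k$-rational $\brk$-split maximal tori of $L$ whose apartment contains $\bx$. Each $S\in\CS$ gives an $F$-stable maximal torus $\BS_0$ of $\BL_0$, and all such tori arise in this way \cite[Lemma 2.3.1]{De}.

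\subsection{Yu's subgroups}\label{subsec:groups}
Let $S\in\CS$. Put $r_\alpha=r_i$ for a root $\alpha\in\Phi(G^{i+1},S)\sm\Phi(G^i,S)$, and $r_\alpha=0$ for $\alpha\in\Phi(L,S)$. Set
\[\BH=L_{0+}G^1_{r_0/2}\cdots G^d_{r_{d-1}/2},\qquad
\BK^+=L_{0+}G^1_{r_0/2+}\cdots G^d_{r_{d-1}/2+},\qquad \BK=\BL\BH.\]
Let $\BE$ be generated by $G_{r_d+}$, the groups $(G^i_\der)_{r_{i-1}+}$ and the groups $U_{\alpha,r_\alpha/2+}$. This is the group $\BE_\Lambda\BG^{r_d+}$ of \cite{LN}. These four groups are $F$-stable and independent of $S$, and $\BK^+=S_{0+}\BE$.

Let $\chi=\prod_i\hat\phi_i$ be the character of $(\BK^+)^F$ built from the extensions $\hat\phi_i$ of \cite[\S4]{Yu}. As in \cite{Nie,LN}, the datum is understood to be normalized so that $\chi$ is trivial on $\BE^F$. This is part of the definition of $\kappa_\Lambda$, and we use the normalization in no other way.

Each $\Phi(G^i,S)$ is closed, so $r_\gamma\le\max(r_\alpha,r_\beta)$ whenever the root $\gamma$ is a positive integral combination of $\alpha$ and $\beta$. Chevalley's commutator relations therefore give $[\BK,\BK^+]\subseteq\BE$. For root elements $x_\alpha(a),x_\beta(b)\in\BH$, in the usual $\mathrm{SL}_2$-coordinates, they also give
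\begin{equation}\label{comm}
[x_\alpha(a),x_\beta(b)]\in
\begin{cases}\BE&\text{if }\beta\ne-\alpha,\\
\alpha^\vee(1+ab)\,\BE&\text{if }\beta=-\alpha.\end{cases}
\end{equation}
Put
\[\bar\BH=\BH/\BE,\qquad A=\BK^+/\BE,\qquad V=\BH/\BK^+.\]
Then $\bar\BH$ is a central extension of $V$ by the connected commutative unipotent group $A$, and $\BL$ acts trivially on $A$. We write $A$ additively, regard $\chi$ as a character of $A^F$, and denote the commutator pairing by $[\,,]\colon V\times V\to A$.

By the Moy-Prasad isomorphism, $V$ is the direct sum of the $\ov\BF_q$-spaces
\[V_i=\mathfrak g^{i+1}_{r_i/2}\big/\big(\mathfrak g^i_{r_i/2}+\mathfrak g^{i+1}_{r_i/2+}\big),\qquad 0\le i<d,\]
on which $\BL$ acts linearly through $\BL_0$. Let $V_\alpha\subseteq V$ be the image of $U_{\alpha,r_\alpha/2}$ for $\alpha\notin\Phi(L,S)$, and let $R=\{\alpha;V_\alpha\neq0\}$. Then $V=\bigoplus_{\alpha\in R}V_\alpha$ is a sum of lines, and $FV_\alpha=V_{F\alpha}$. We define $d_\Lambda$ to be the number of $F$-orbits in $R$, taken modulo $2$. This is the parity of the number $r(S,\Lambda)$ in \cite{LN}. Proposition \ref{geo-tr} will show that it is independent of $S$.

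\subsection{The Heisenberg group}
The summands $V_i$ are orthogonal for $[\,,]$ by \eqref{comm}. On $V_i^F$ the pairing $\chi([\,,])$ is Yu's pairing $\hat\phi_i([\,,])$. Indeed, the commutators in question are killed by $\hat\phi_j$ for $j>i$ because they are commutators in $(G^j)^F$, and for $j<i$ because they have depth greater than $r_j$. Yu's pairing is nondegenerate \cite[Lemma 11.1]{Yu}. Hence $\chi([\,,])$ is nondegenerate on $V^F$.

Let $C$ be the space of $\BL$-coinvariants of $\bigwedge^2V$, with its induced Frobenius. The image of $v\wedge w$ in $C$ is again written $v\wedge w$.

\begin{lemma}\label{form}
There are a homomorphism of algebraic groups $\nu\colon C\to A$ and a linear form $\lambda\colon C\to\BG_a$, both commuting with $F$, such that
\[\nu(v\wedge w)=[v,w]\quad\text{and}\quad\chi\circ\nu=\tau\circ\lambda\text{ on }C^F.\]
Moreover, $\<v,w\>=\lambda(v\wedge w)$ is an $\BL$-invariant symplectic form on $V$.
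\end{lemma}
\begin{proof}
Choose basis vectors $e_\alpha\in V_\alpha$. By \eqref{comm}, the element $[ae_\alpha,be_\beta]$ depends on $a,b\in\ov\BF_q$ only through $ab$. So $[\,,]$ factors through a homomorphism $\bigwedge^2V\to A$. This homomorphism is $\BL$-invariant and commutes with $F$, as one checks on the elements $v\wedge w$. It therefore induces $\nu$. Any character of the $\BF_q$-space $C^F$ is the composite of $\tau$ with an $\BF_q$-linear form, which gives $\lambda$. Finally $\tau(\<v,w\>)=\chi([v,w])$ on $V^F$, so $\<\,,\>$ is nondegenerate.
\end{proof}

From now on $V$ carries this form. By $\BS_0$-invariance, $V_\alpha$ and $V_\beta$ are orthogonal unless $\beta=-\alpha$. In particular $R=-R$.

The next lemma is an algebraic version of Yu's special isomorphism \cite[\S\S10--11]{Yu}, see also \cite[\S3.1]{IN}. We obtain it from Baer's addition \cite{Ba}.

\begin{lemma}\label{split}
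There is an $\BL$- and $F$-equivariant isomorphism of central extensions $\bar\BH\cong V\times A$, where
\[(v,a)(v',a')=(v+v',\,a+a'+\tfrac12[v,v']).\]
For $\alpha\in R$, it takes the image $\bar U_\alpha$ of $U_{\alpha,r_\alpha/2}$ to $V_\alpha\times0$.
\end{lemma}
\begin{proof}
As $p$ is odd, multiplication by $2$ is an automorphism of $A$. The rule $h+h'=hh'[h,h']^{-1/2}$ makes $\bar\BH$ a commutative extension of $V$ by $A$, on which $\BL$ and $F$ act additively.

Choose a central element $z\in\BL$ such that $z-1$ is invertible on $V$. For instance, take a central cocharacter of $L$ over $\brk$ which is orthogonal to no root in $R$, and evaluate it at a unit whose residue has large order. The endomorphism $z-1$ of $(\bar\BH,+)$ kills $A$, so it induces a homomorphism $V\to(\bar\BH,+)$. Composing with the inverse of $z-1$ on $V$ gives an additive section $\sigma\colon V\to\bar\BH$. It commutes with $\BL$ because $z$ is central.

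Two additive sections commuting with $z$ differ by a homomorphism $V\to A$ which kills $(z-1)V=V$, so they coincide. Since $F\sigma F^{-1}$ commutes with $F(\BL)=\BL$, it equals $\sigma$. Thus $(v,a)\mapsto\sigma(v)+a$ is an equivariant isomorphism, and the multiplication is as stated because $hh'=h+h'+\frac12[h,h']$. Finally, $\bar U_\alpha$ is a $z$-stable commutative subgroup which maps bijectively onto $V_\alpha$. Hence $\sigma(V_\alpha)=(z-1)\bar U_\alpha=\bar U_\alpha$.
\end{proof}

\subsection{Traces on the algebraic side}\label{subsec:FKS}
Let $\omega$ be the Weil representation attached to $V$. We use the following two properties of $\kappa(\Lambda)$, which come directly from its construction in \cite[\S4]{Yu} (see also \cite[\S2.5]{Fi}).
\begin{itemize}
\item[(Y1)] It has dimension $|V^F|^{1/2}$, and $(\BK^+)^F$ acts on it by $\chi$.
\item[(Y2)] The group $Z_G^F\BL^F$ acts on it by $\theta$ times the tensor product of the Weil representations of the spaces $V_i^F$. By (W1), this is $\theta\otimes\omega$.
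\end{itemize}

Let $\CO$ be an orbit of $\<F,-1\>$ on $R$. Choose $\alpha=\alpha_\CO\in\CO$ and put $f=f_\CO=|\CO|/2$. Then
\[\CO=\{\pm F^j\alpha;\ 0\le j<f\}\quad\text{and}\quad F^f\alpha=\delta_\CO\,\alpha\ \text{ with }\delta_\CO=\pm1.\]
The set $\CO$ consists of two $F$-orbits if $\delta_\CO=1$, and of one if $\delta_\CO=-1$. For $s\in\BS_0^F$ put
\[\delta(s)=\prod_{\CO:\ \alpha_\CO(s)=1}\delta_\CO,\qquad\text{so that}\qquad\delta(1)=(-1)^{d_\Lambda}.\]

The quadratic character $\epsilon_\Lambda$ is the product of the characters $\epsilon_\bx^{G^{i+1}/G^i}$ of \cite{FKS}. It is trivial on $Z_G^F$, and on $\BK^F$ it factors through $\BL_0^F$. Its values on tori are prescribed by \cite[Definition 3.1 and Theorem 3.4]{FKS}. Since $S$ is unramified, only the factor called $\epsilon_{\sharp,\bx}$ there contributes, and the prescription reads
\begin{equation}\label{eps}
\epsilon_\Lambda(s)=\prod_\CO\alpha_\CO(s)^{(q^{f_\CO}-\delta_\CO)/2},\qquad s\in\BS_0^F.
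\end{equation}
Each factor is a sign.

The following is a case of G\'erardin's formula \cite[Corollary 4.8.1]{Ge}. We deduce it from (W3).

\begin{proposition}\label{alg-tr}
For $S\in\CS$ and $s\in\BS_0^F$ we have
\[\tr(s;\omega)=(-1)^{d_\Lambda}\,\delta(s)\,q^{\frac12\dim V^s}\epsilon_\Lambda(s).\]
\end{proposition}
\begin{proof}
By (W1) the trace is a product of contributions from the subspaces $\bigoplus_{\beta\in\CO}V_\beta$. Fix $\CO$ and write $a=\alpha(s)$, $Q=q^f$ and $\delta=\delta_\CO$, so that $a^Q=a^\delta$. If $a=1$, the contribution is $Q$. Suppose $a\ne1$. The eigenvalues of $s$ on the subspace are $a^{\pm q^j}$ for $0\le j<f$. So $(-1)^f\det(s-1)$ is the norm to $\BF_q$ of $(a-1)^2/a\in\BF_Q$. By (W3) the contribution is
\[\Big(\frac{(a-1)^2}{a}\Big)^{(Q-1)/2}=\frac{a^\delta-1}{a-1}\,a^{(1-Q)/2}=\delta\,a^{(\delta-Q)/2}.\]
Now multiply over all $\CO$ and compare with \eqref{eps}.
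\end{proof}

\section{The geometric representation $\kappa_\Lambda$}\label{sec:geo}

\subsection{The variety $Y_\Lambda$ and its linear model}
Let $U$ and $\ov U$ be the unipotent radicals of opposite $\brk$-rational Borel subgroups for which $L$ is a standard Levi subgroup. Put $\BI=(\BK\cap U)\BE(\BK^+\cap\ov U)$ and
\[Y_\Lambda=\{y\in\bar\BH;\ y^{-1}F(y)\in F(\BI/\BE)\}.\]
The group $\BH^F$ acts on $Y_\Lambda$ by left multiplication, $\BL^F$ acts by conjugation, and the central subgroup $A^F$ acts by translation. By definition \cite[\S4.1]{LN},
\[\kappa_\Lambda=H_c^*(Y_\Lambda)[\chi]\otimes\theta,\]
where $\theta$ twists the action of $\BL^F$ only. The two actions combine to an action of $\BK^F=\BL^F\BH^F$, which is extended to $Z_G^F\BK^F$ by letting $Z_G^F$ act through $\theta$.

Let $N$ be the unipotent radical of the parabolic subgroup $LU$, and let $W\subseteq V$ be the image of $\BH\cap N$. Then $W$ is $\BL$-stable. For any $S\in\CS$ we have $W=\bigoplus_{\alpha\in R^+}V_\alpha$, where $R^+$ is the set of roots in $R$ which occur in $N$. We call these roots positive. As $R=R^+\sqcup-R^+$, the subspace $W$ is Lagrangian. In general it is not $F$-stable.

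We identify isotropic subspaces of $V$ with subgroups of $\He(V)$ by $v\mapsto(v,0)$. Put $\Omega=\{v\in V;\ Fv-v\in FW\}$ and
\begin{align*}
Y_W&=\{y\in\He(V);\ y^{-1}F(y)\in FW\}\\
&=\{(v,t)\in\Omega\times\BG_a;\ t^q-t=\tfrac12\<v,Fv\>\}.
\end{align*}
Let $M$ be the stabilizer of $W$ in $\Sp(V)^F$. Then $M\ltimes\He(V)^F$ acts on $Y_W$. Note that $M$ contains $-1$ as well as the image of $\BL_0^F$.

\begin{lemma}\label{model}
For each $i$ we have $H_c^i(Y_\Lambda)[\chi]\cong H_c^i(Y_W)[\tau]$ as $\BL^F$-modules.
\end{lemma}
\begin{proof}
The variety $Y_\Lambda$ depends only on $\BI\cap\BH$. This group equals $(\BH\cap N)\BE$, because $\BE$ contains $L_{0+}\cap U$ and $\BK^+\cap\ov U$. By Lemma \ref{split} and \eqref{comm}, its image in $\bar\BH=V\times A$ is $W\times0$. Therefore
\[Y_\Lambda=\{(v,a)\in\Omega\times A;\ Fa-a=\tfrac12[v,Fv]\}.\]
So the $A^F$-torsor $Y_\Lambda$ and the $\BF_q$-torsor $Y_W$ over $\Omega$ are the pushouts, along $\nu$ and $\lambda$, of the $C^F$-torsor
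\[\{(v,c)\in\Omega\times C;\ Fc-c=\tfrac12\,v\wedge Fv\}.\]
On all three, $\BL^F$ acts through the coordinate $v$ alone. Since $\chi\circ\nu=\tau\circ\lambda$, the rank one sheaves on $\Omega$ defined by $(Y_\Lambda,\chi)$ and $(Y_W,\tau)$ are $\BL^F$-equivariantly isomorphic. Taking cohomology gives the lemma.
\end{proof}

\subsection{Concentration in one degree}
In the next theorem, $V$ may be any symplectic space as in \S\ref{subsec:weil} and $W$ any Lagrangian subspace.

\begin{theorem}\label{conc}
Let $n=\dim W$ and $m=\dim(W\cap FW)$. Then $H_c^i(Y_W)[\tau]$ vanishes for $i\ne n+m$. For $i=n+m$ it is the Heisenberg representation of $\He(V)^F$.
\end{theorem}
\begin{proof}
Write $Y=Y_W$ and $D=W\cap FW$. Each $H_c^i(Y)[\tau]$ is a sum of copies of the Heisenberg representation, say of $a_i$ copies. Put $P_\tau=\sum_ia_iT^i\in\mathbb Z[T]$, and define $P_{\tau^{-1}}$ in the same way. We have to show that $P_\tau=T^{n+m}$.

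Let $\Sigma$ be the quotient of $Y\times Y$ by the diagonal action of $\He(V)^F$, and let $\BF_q$ act on $\Sigma$ through the second factor. The Heisenberg representations for $\tau$ and $\tau^{-1}$ are dual to each other. So the K\"unneth formula gives
\[P_{\tau^{-1}}P_\tau=\sum_i\dim H_c^i(\Sigma)[\tau]\cdot T^i.\]
By Lang's theorem, the map $(y,y')\mapsto(y^{-1}F(y),\,y^{-1}y')$ identifies $\Sigma$ with
\[\{(x,h)\in FW\times\He(V);\ h^{-1}xF(h)\in FW\}.\]
For $h=(v,t)$ we have
\[h^{-1}xF(h)=\big(x+Fv-v,\ \ t^q-t-\tfrac12\<v,x\>+\tfrac12\<x-v,Fv\>\big).\]
The first coordinate lies in $FW$ if and only if $v\in\Omega$. In that case $\<x,Fv\>=\<x,v\>$, since $FW$ is isotropic. Thus
\[\Sigma=\{(x,v,t)\in FW\times\Omega\times\BG_a;\ t^q-t=\<v,x\>+\tfrac12\<v,Fv\>\},\]
and $\BF_q$ acts by translating $t$.

Hence $H_c^i(\Sigma)[\tau]$ is the cohomology of $FW\times\Omega$ with coefficients in the Artin-Schreier sheaf of the function $\<v,x\>+\frac12\<v,Fv\>$. On the fiber over $v\in\Omega$ this function is affine linear in $x$. So the compactly supported cohomology of the fiber vanishes unless $v\in(FW)^\perp=FW$. We have $\Omega\cap FW=D$, and by base change we may replace $FW\times\Omega$ by $FW\times D$. There the function is zero, because $x$, $v$ and $Fv$ all lie in $FW$. We are left with the constant sheaf on an affine space of dimension $n+m$, and so
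\begin{equation}\label{square}
P_{\tau^{-1}}P_\tau=T^{2(n+m)}.
\end{equation}

It remains to bound the degrees from below. As $D$ and $FD$ lie in $FW$, right multiplication by $D$ preserves $Y$. Choose a complement $D'$ of $D$ in $V$. Then multiplication gives $Y\cong Y'\times D$, where $Y'=Y\cap(D'\times\BG_a)$. Since $Y$ is finite \'etale over $FW$, the variety $Y'$ is smooth and affine of pure dimension $n-m$. By Artin's vanishing theorem and Poincar\'e duality, $H_c^i(Y')=0$ for $i<n-m$. Hence $H_c^i(Y)=0$ for $i<n+m$. Both factors in \eqref{square} are thus divisible by $T^{n+m}$. Their coefficients are nonnegative integers, so both equal $T^{n+m}$.
\end{proof}

\subsection{Traces on the geometric side}
We return to the spaces $V$ and $W$ attached to $\Lambda$.

\begin{proposition}\label{geo-tr}
{\rm(a)} If $u\in M$ is unipotent, then $\tr(-u;H_c^*(Y_W)[\tau])=1$.

{\rm(b)} If $S\in\CS$ and $s\in\BS_0^F$, then $\tr(s;H_c^*(Y_W)[\tau])=\delta(s)\,q^{\frac12\dim V^s}$.
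\end{proposition}
\begin{proof}
Let $su$ be the Jordan decomposition of an element of $M$. Then $V^s$ is an $F$-stable symplectic subspace, $W^s$ is a Lagrangian subspace of it, and $(Y_W)^s$ is the variety $Y_{W^s}\subseteq\He(V^s)$. Translations by $\BF_q$ have $p$-power order and commute with $M$. Averaging \eqref{fixed} over them against $\tau^{-1}$ gives
\[\tr(su;H_c^*(Y_W)[\tau])=\tr(u;H_c^*(Y_{W^s})[\tau]).\]

In (a) the semisimple part is $-1$. Its fixed locus is $0\times\BF_q$, on which $u$ acts trivially. So the trace is $1$.

In (b) we apply Theorem \ref{conc} to $(V^s,W^s)$. The trace is $(-1)^eq^{\frac12\dim V^s}$, where
\[e=\dim W^s-\dim(W^s\cap FW^s).\]
This is the number of pairs $\{\pm\beta\}\subseteq R$ such that $\beta(s)=1$ and the roots $\beta$, $F\beta$ have opposite signs. An orbit $\CO$ with $\alpha(s)=1$ contributes to $e$ the number of sign changes in the sequence
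\[\alpha,\ F\alpha,\ \dots,\ F^f\alpha=\delta_\CO\,\alpha.\]
This number is odd exactly when $\delta_\CO=-1$. Hence $(-1)^e=\delta(s)$.
\end{proof}

\section{Comparison of the two representations}

\subsection{Extensions of an irreducible representation}
We use the following standard fact from Clifford theory twice.

\begin{lemma}\label{twist}
Let $H$ be a normal subgroup of a group $K$. Let $\kappa$ and $\kappa'$ be finite-dimensional $K$-modules whose restrictions to $H$ are irreducible and isomorphic. Then $\kappa'\cong\kappa\otimes\eta$ for a character $\eta$ of $K/H$.
\end{lemma}
\begin{proof}
By Schur's lemma the $K/H$-module $\eta=\Hom_H(\kappa,\kappa')$ is a line, and the evaluation map $\kappa\otimes\eta\to\kappa'$ is an isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $\Pi=(-1)^{d_\Lambda}H_c^*(Y_W)[\tau]$. By Proposition \ref{geo-tr}(b) with $s=1$, it has dimension $q^n$, where $2n=\dim V$. By Theorem \ref{conc}, it is therefore a genuine representation of $M\ltimes\He(V)^F$ extending the Heisenberg representation. Lemma \ref{twist} gives a character $\eta$ of $M$ such that
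\[\Pi\cong\omega\otimes\eta.\]
We claim that the pullback of $\eta$ to $\BL_0^F$ is $\epsilon_\Lambda$. By the Jordan decomposition it suffices to check this on unipotent and on semisimple elements.

Let $u\in M$ be unipotent. Then $\det(-u-1)=4^n$, so (W3) and Proposition \ref{geo-tr}(a) give
\[\eta(-u)=(-1)^{d_\Lambda}\sgn(-1)^n.\]
The right side is independent of $u$. Hence $\eta(u)=\eta(-u)/\eta(-1)=1$. The quadratic character $\epsilon_\Lambda$ is also trivial on unipotent elements, since they have odd order.

Let $s\in\BL_0^F$ be semisimple. It lies in an $F$-stable maximal torus of $\BL_0$, that is, $s\in\BS_0^F$ for some $S\in\CS$. Propositions \ref{alg-tr} and \ref{geo-tr}(b) give
\[\tr(s;\Pi)=\epsilon_\Lambda(s)\tr(s;\omega)\neq0.\]
So $\eta(s)=\epsilon_\Lambda(s)$, and the claim is proved.

By Lemma \ref{model} and Theorem \ref{conc}, $(-1)^{d_\Lambda}\kappa_\Lambda$ is a genuine representation. It has dimension $|V^F|^{1/2}$, and $(\BK^+)^F$ acts on it by $\chi$. By (Y1) the same holds for $\kappa(\Lambda)\otimes\epsilon_\Lambda$. The pairing $\chi([\,,])$ is nondegenerate on $V^F=\BH^F/(\BK^+)^F$, so by the Stone-von Neumann theorem both restrict to the same irreducible $\BH^F$-module. By Lemma \ref{twist} their restrictions to $\BK^F$ differ by a character $\psi$ of $\BK^F/\BH^F$.

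By Lemma \ref{model}, the claim and (Y2), both representations restrict to $\theta\otimes\omega\otimes\epsilon_\Lambda$ on $\BL^F$. The character of this $\BL^F$-module vanishes nowhere by (W2). Hence $\psi$ is trivial on $\BL^F$, and so on $\BK^F=\BL^F\BH^F$. Finally, $Z_G^F$ acts on both representations by $\theta$. \qed

\section{Application}\label{sec:app}
Assume that $p$ is odd, is not bad for $G$, and does not divide $|\pi_1(G_\der)|\cdot|\pi_1(\widehat G_\der)|$. Let $T\subseteq G$ be an unramified elliptic maximal torus whose apartment contains $\bx$. Let $\phi$ be a smooth character of $T^F$ with Howe factorization $(\Lambda,\phi_{-1})$ in the sense of \cite{Ka}. Denote by $R_T^G(\phi)$ the associated higher Deligne-Lusztig representation of the parahoric subgroup $G_0^F$. Write $\sum_\rho m_\rho\rho$ for the decomposition into irreducibles of the classical Deligne-Lusztig representation of $\BL_0^F$ attached to $(T,\phi_{-1})$.

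The following is \cite[Corollary 1.3]{LN} without the condition on $q$.

\begin{corollary}
We have
\[R_T^G(\phi)=(-1)^{d_\Lambda}\sum_\rho m_\rho\,\ind_{\BK^F}^{G_0^F}\big(\kappa(\Lambda)\otimes\epsilon_\Lambda\otimes\rho\big).\]
The induced representations with $m_\rho\neq0$ are irreducible and pairwise non-isomorphic.
\end{corollary}
\begin{proof}
With $\kappa_\Lambda$ in place of $(-1)^{d_\Lambda}\kappa(\Lambda)\otimes\epsilon_\Lambda$, this is \cite[Theorem 1.6]{Nie}. Now apply Theorem \ref{main}.
\end{proof}

\end{document}
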